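\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\def\rme{{\rm e}}

\begin{document}

\title[On the first repeated block in a $b$-ary expansion]{On the first repeated block
in the $b$-ary expansion of a real number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b \ge 2$ be an integer and $\xi$ a real number with irrationality exponent $2$.
We prove that, for every $\eps > 0$, there are infinitely many $n$ such that the first
$(\frac32 - \eps) n$ blocks of $n$ digits in the $b$-ary expansion of $\xi$ are pairwise distinct.
The constant $\frac32$ is best possible in every base. It replaces the constants $\frac87$ and
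$\frac{1 + \sqrt2}{2}$ obtained by Bugeaud and Kim. If the irrationality exponent is $\mu$,
the same holds with $\frac32 - 9(\mu - 2)$ in place of $\frac32$.
\end{abstract}

\maketitle

\section{Introduction and main result}

In what follows, $b \ge 2$ is an integer and $\xi$ is an irrational real number. Write
$$
\xi = \lfloor \xi \rfloor + \sum_{j \ge 1} \frac{a_j}{b^j}, \qquad a_j \in \{0, 1, \ldots, b-1\},
$$
and regard the $b$-ary expansion ${\mathbf a} = a_1 a_2 \ldots$ of $\xi$ as an infinite word.

Two functions measure how simple an infinite word $\bx = x_1 x_2 \ldots$ is. The subword
complexity $p(n, \bx)$ is the number of distinct blocks $x_{j+1} \ldots x_{j+n}$ with $j \ge 0$.
The quantity $r(n, \bx)$, introduced in \cite{BK19}, is the length of the shortest prefix of $\bx$
in which some block of length $n$ occurs twice. Thus, if we list the blocks of length $n$ from
the beginning of $\bx$, we meet exactly $r(n, \bx) - n$ of them before the first repeat. In particular,
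\begin{equation}\label{pr}
p(n, \bx) \ge r(n, \bx) - n, \qquad n \ge 1.
\end{equation}
We put $p(n, \xi, b) = p(n, {\mathbf a})$ and $r(n, \xi, b) = r(n, {\mathbf a})$.

By the Morse--Hedlund theorem, $n \mapsto p(n, \xi, b)$ is increasing and $p(n, \xi, b) \ge n+1$.
When $\xi$ is algebraic, $p(n, \xi, b)/n$ tends to infinity \cite{AdBu07}. For other numbers,
lower bounds can be derived from their approximation by rationals.

\begin{definition}
Let $\| \cdot \|$ denote the distance to the nearest integer. The irrationality exponent of $\xi$
is the supremum of the real numbers $\mu$ such that $\| q \xi \| < q^{1 - \mu}$ for infinitely many
positive integers $q$. The number $\xi$ is badly approximable if $\inf_{q \ge 1} q \| q \xi \| > 0$.
\end{definition}

This exponent is always at least $2$. It equals $2$ for almost all numbers, for badly approximable
numbers, and for $\rme$. Adamczewski \cite{Ad10} showed that $p(n, \xi, b) - n$ tends to infinity
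whenever it equals $2$. Bugeaud and Kim \cite{BK17} obtained a gain proportional to $n$, both for
the lower and for the upper limit of $p(n, \xi, b)/n$. Their estimate for the upper limit only counts
the blocks met before the first repeat.

\begin{theorem}[Bugeaud and Kim]\label{BKthm}
If $\xi$ has irrationality exponent $\mu$, then
$$
\limsup_{n \to + \infty} \frac{p(n, \xi, b)}{n} \ge \limsup_{n \to + \infty} \frac{r(n, \xi, b) - n}{n}
\ge 1 + \frac{1 - 2 \mu (\mu - 1) (\mu - 2)}{3 \mu^3 - 6 \mu^2 + 4 \mu - 1}.
$$
\end{theorem}

For $\mu = 2$ the right-hand side is $\frac87$, and they observed that the second inequality
fails for every constant larger than $\frac32$. In \cite{BK25} they raised the right-hand side to
\begin{equation}\label{BK25bound}
\frac{\mu + \sqrt{4 (\mu - 1)^3 + \mu^2}}{2 \mu (\mu - 1)},
\end{equation}
which is $1.207 \ldots$ for $\mu = 2$. Bugeaud, Kaneko and Kim \cite{BKK} then proved that the upper
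limit of $p(n, \xi, b)/n$ is at least $\frac43$ when $\mu = 2$. Their argument counts the blocks of the
whole expansion and does not give this bound for $r(n, \xi, b) - n$.

Our main result gives the optimal constant in Theorem \ref{BKthm} for $\mu = 2$.

\begin{theorem}\label{main}
Let $b \ge 2$ be an integer and $\xi$ an irrational real number with finite irrationality
exponent $\mu$. Then
\begin{equation}\label{mainineq}
\limsup_{n \to + \infty} \frac{p(n, \xi, b)}{n} \ge \limsup_{n \to + \infty} \frac{r(n, \xi, b) - n}{n}
\ge \frac32 - 9 (\mu - 2).
\end{equation}
In particular, if $\mu = 2$, then
\begin{equation}\label{mu2}
\limsup_{n \to + \infty} \frac{p(n, \xi, b)}{n} \ge \frac32 \quad \hbox{and} \quad
\limsup_{n \to + \infty} \frac{r(n, \xi, b)}{n} \ge \frac52.
\end{equation}
For every $b$, the last inequality is an equality for some $\xi$ with $\mu = 2$.
\end{theorem}

The bound \eqref{mainineq} improves \eqref{BK25bound} for $2 \le \mu \le 2.035$, and the bound
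of \cite{BKK} for $2 \le \mu \le 2.02$. We do not claim that $\frac32$ is optimal for the function $p$,
and we do not discuss the lower limit.

Section 2 contains a refinement for badly approximable numbers and the examples showing
sharpness. The proof, in Section 3, is combinatorial. It starts from a Rauzy graph made of two loops
and a non-recurrent initial path, as in \cite{BKK}. Such graphs are a classical tool for words
of low complexity \cite{ArRa91,Abe03,CrPa}. We pass from one scale to the next with return words,
as in \cite{Du98}. The new point is that, if \eqref{mainineq} fails, then the initial path can grow only
at the first step, whereas its length has to be unbounded.

\section{A further result, examples, and comments}

For badly approximable numbers, the loss is only an additive constant.

\begin{theorem}\label{bad}
Let $b \ge 2$ be an integer and $\xi$ a badly approximable number. There is a real number $c$
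such that $r(n, \xi, b) \ge \frac52 n - c$ for infinitely many $n$.
\end{theorem}

Theorems \ref{main} and \ref{bad} are sharp, by the example used in \cite{BK17}. The number
$\xi_b = \sum_{k \ge 1} b^{-2^k}$ is badly approximable (Kmo\v{s}ek \cite{Km79} and Shallit \cite{Sh79};
see Section 7.6 of \cite{BuLiv}). Let $N$ be a large power of $2$. The block $0^{N/2 - 1} 1 0^{N-1}$
occurs in the expansion of $\xi_b$ after $N/2$ digits and again after $3N/2$ digits. The block
$0^{2N-2}$ occurs after $2N$ digits and after $2N+1$ digits. Hence $r(n, \xi_b, b) - n$ is at most $3N/2$
for $N - 1 \le n < 3N/2$, and at most $2N+1$ for $3N/2 \le n \le 2N - 2$. Consequently,
\begin{equation}\label{KS}
r(n, \xi_b, b) \le \frac{5n + 3}{2} \quad \hbox{for every large $n$}.
\end{equation}

A loss of order $\mu - 2$ in the second inequality of \eqref{mainineq} cannot be avoided either.
For $\mu > 2$, the number $\xi = \sum_{k \ge 1} 2^{- \lfloor \mu^k \rfloor}$ has irrationality
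exponent $\mu$; see \cite{Bu08} and Section 7.6 of \cite{BuLiv}. Put $N = \mu^k$. Up to bounded errors,
its binary expansion repeats a block of length $(\mu - 1) N$ after $N$ digits, and a block of length
$(\mu - \mu^{-1}) N$ after $(\mu - 1 + \mu^{-1}) N$ digits. This gives
\begin{equation}\label{ximu}
\limsup_{n \to + \infty} \frac{r(n, \xi, 2) - n}{n} \le 1 + \frac{1}{\mu (\mu - 1)}
= \frac32 - \frac34 (\mu - 2) + O \bigl( (\mu - 2)^2 \bigr).
\end{equation}

The inequalities \eqref{mu2} hold in every base for the non-zero rational powers of $\rme$ and for the
other numbers of exponent $2$ listed in \cite{Ad10}. Since the irrationality exponent of
$\log (1 + \frac1a)$ tends to $2$ as the integer $a$ tends to infinity \cite{AlRo80}, we also get the
following statement.

\begin{theorem}
For every $\eps > 0$ there is $a_0$ such that, for all integers $a \ge a_0$ and $b \ge 2$,
$$
\limsup_{n \to + \infty} \frac{r \bigl( n, \log (1 + \frac1a), b \bigr)}{n} \ge \frac52 - \eps.
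$$
\end{theorem}

\section{Proofs}

In this section, $\bx = x_1 x_2 \ldots$ is a word over a finite alphabet which is not ultimately periodic.
A \emph{repetition} is a triple of integers $(i, j, \ell)$ with $0 \le i < j$ and
$x_{i+1} \ldots x_{i + \ell} = x_{j+1} \ldots x_{j + \ell}$. We call $j$ its \emph{start}, $\ell$ its
\emph{length} and $j + \ell$ its \emph{end}. Thus $r(n, \bx) - n$ is the least start of a repetition of
length $n$. A repetition is \emph{maximal} if its two occurrences cannot be extended simultaneously,
to the left or to the right. Every repetition extends to a maximal one.

Theorems \ref{main} and \ref{bad} rest on the following statement.

\begin{theorem}\label{comb}
Let $\eta \ge 0$ and $c_0 > 0$. Assume that every repetition of $\bx$ satisfies
\begin{equation}\label{hyp}
\ell \le (1 + \eta) j + c_0.
\end{equation}
Then there is a real number $c$ such that $r(n, \bx) \ge (\frac52 - 9 \eta) n - c$ for infinitely many $n$.
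\end{theorem}

We describe the long repetitions of $\bx$ by means of a word on two letters.

\begin{definition}
Let $\by = y_0 y_1 \ldots$ be a word over $\{U, V\}$ which is not ultimately periodic, with $y_0 = V$.
Let $u, v, s \ge 1$ and $t, f \ge 0$ be integers such that
$$
g := v - f \ge 0 \quad \hbox{and} \quad \delta := u + v - s \ge 0.
$$
Give weight $u$ to $U$ and weight $v$ to $V$, except that $y_0$ has weight $f$. Write $|W|$ for the
total weight of a factor $W$. For $i \ge 1$, we say that $y_{i-1}$ ends and $y_i$ begins at the \emph{mark}
$z_i = t + |y_0 \ldots y_{i-1}|$. These data form a \emph{frame} of $\bx$ if the following holds.

(F1) For $1 \le i < k$, let $S$ be the longest common suffix of $y_0 \ldots y_{i-1}$ and
$y_0 \ldots y_{k-1}$, weighed in the former word. Let $S'$ be the longest common prefix of
$y_i y_{i+1} \ldots$ and $y_k y_{k+1} \ldots$ Then
$$
(z_i - |S|, \ z_k - |S|, \ |S| + |S'| + s)
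$$
is a maximal repetition of $\bx$. We call it \emph{aligned}, with \emph{core} $S S'$.

(F2) Every other maximal repetition has length at most $s$ if $y_1 = U$, and at most $s + f$ if $y_1 = V$.
\end{definition}

\begin{lemma}\label{exist}
If $n \ge 1$ and $p(n+1, \bx) = p(n, \bx) + 1$, then $\bx$ has a frame with $s \ge n$.
\end{lemma}

\begin{proof}
Consider the Rauzy graph whose vertices and edges are the factors of $\bx$ of length $n$ and $n+1$,
respectively. One vertex $R$ has two outgoing edges and all the others have one. The word $\bx$ is an
infinite path in this graph. As it is not ultimately periodic, it leaves $R$ infinitely often by each edge.
We thus get two cycles through $R$, and once they meet they agree until they reach $R$. Let $h \ge 0$ be
the number of edges of their common final part, and let $O$ be its first vertex. Viewed as loops based at
$O$, the two cycles share their first $h$ edges and no others.

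The path of $\bx$ begins with $t \ge 0$ vertices outside the loops, none of which is visited again.
It then reaches $O$ along the last $f$ edges of one loop, which we call $V$. Call the other loop $U$, let
$u$ and $v$ be their lengths, let $y_1 y_2 \ldots$ be the sequence of loops travelled afterwards, and put
$s = n + h$. The loops have $u + v - h$ edges in all. This number exceeds $n$, by the Morse--Hedlund
theorem applied to a suffix of $\bx$. Hence $\delta \ge 0$.

A maximal repetition of length $\ell \ge n$ is a pair of identical portions of the path, with $\ell - n$
edges each, which cannot be extended. The marks are the times of the visits to $O$, and (F1) follows.
Moreover, the two portions lie on the loops and end at $R$. If $\ell \ge s$, they therefore pass
through $O$, and the repetition is aligned. This gives (F2).
\end{proof}

The next lemma will be referred to as \emph{recoding by $W$}.

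\begin{lemma}\label{recode}
Consider a frame and a non-empty word $W$ occurring infinitely often in $y_1 y_2 \ldots$ Assume that the
return words, which go from the beginning of an occurrence of $W$ to the beginning of the next one,
take exactly two values $U'$ and $V'$. Assume that $U'$ and $V'$ end with different letters, and that the
prefix $W$ is followed by different letters in $U' W$ and $V' W$.

Let $Z$ be the prefix of $\by$ preceding the first of these occurrences, and choose the names so that $Z$
and $V'$ end with the same letter. Assume that the longest common suffix $Z'$ of $Z$ and $V'$ is equal
to $Z$ or is a proper suffix of $V'$.

Let $\by'$ be the letter $V'$ followed by the sequence of return words. Then $\by'$ satisfies {\rm (F1)}, the
new marks being those at which $W$ begins, with
$$
u' = |U'|, \quad v' = |V'|, \quad s' = s + |W|, \quad f' = |Z'|, \quad t' = t + |Z| - |Z'|,
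$$
where $Z'$ is weighed in $Z$. An aligned repetition remains aligned if its core, with $y_0$ removed,
contains $W$.
\end{lemma}

\begin{proof}
Compare two occurrences of $W$. To the right, $\by$ agrees along their common return words, then along
$W$, and no further. To the left, it agrees along their common return words and no further, unless
$Z$ comes to face $V'$. In that case it also agrees along $Z'$ and stops there. It remains to apply (F1)
for the original frame.
\end{proof}

To obtain a frame from Lemma \ref{recode}, we only have to check (F2) and that
$\delta' = \delta + u' + v' - u - v - |W|$ is non-negative. We then identify $U', V'$ with the letters
$U, V$ of the new frame.

Given a frame, we define the \emph{size} of a repetition of length $\ell$ to be $\ell + \delta$. An aligned
repetition with core $K$ has size $u + v + |K|$.

We now list the aligned repetitions. Choose one letter as the \emph{separator}. Call the other one the
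\emph{filler}, and let $w$ be its weight. Let $P_k$ run through the marks at which a separator ends, in
increasing order, and call $G_k = P_{k+1} - P_k$ a \emph{gap}. Two gaps differ by a multiple of $w$.
If $P_i$ is the first of these marks, we also put $G_{i-1} = P_i - t$. This initial quantity is not counted as
a gap, and is regarded as different from every gap even if it has the same value.

The aligned repetitions whose core contains a separator are indexed by the pairs $i < k$ with
$G_{i-1} \ne G_{k-1}$. We denote them by $X(i, k)$. If $h \ge 0$ is minimal with $G_{i+h} \ne G_{k+h}$,
then (F1) shows that $X(i,k)$ has
\begin{equation}\label{X}
\begin{split}
\hbox{start} \quad & P_k - \min \{G_{i-1}, G_{k-1}\}, \\
\hbox{size} \quad & w + \min \{G_{i-1}, G_{k-1}\} + G_i + \cdots + G_{i+h-1} + \min \{G_{i+h}, G_{k+h}\}.
\end{split}
\end{equation}
If the gap $G_k$ contains a filler, then the marks $P_k$ and $P_k + w$ give a repetition with start
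$P_k + w$ and size $G_k$, which we call the \emph{run} of $G_k$.

Finally, consider a core made of $h \ge 0$ fillers whose first occurrence does not involve the mark $z_1$
as the end of a filler. One of its two occurrences is followed by a filler, so the size is at most the gap
containing that occurrence. If the second occurrence begins at some $P_k$, then the first one is preceded
by a filler, so the size is at most a gap preceding $G_k$. We shall take $V$ as the filler only when
$y_1 = U$, and then the excluded cores give a size at most $f + u + v$. Together with (F2) and \eqref{X},
this yields the following rule.

\smallskip
\begin{itemize}
\item[(L)] Let $m \le P_k$, or let $m = P_k + w$ if $G_k$ exceeds all the earlier $G_i$. A maximal repetition
starting before $m$ is some $X(i, i')$ with $i' \le k$, or has size at most a gap $G_i$ with $i < k$, or has
size at most $f + u + v$.
\end{itemize}
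\smallskip

All the lists of sizes below are read from \eqref{X} and (L).

\begin{proof}[Proof of Theorem \ref{comb}]
Assume that $r(n, \bx) - (\frac52 - 9 \eta) n$ tends to $- \infty$. For a real number $m > 1$, let $M(m)$ be
the greatest length of a repetition whose start is less than $m$. It is finite and tends to infinity with $m$.
For $n = M(m) + 1$ we have $r(n, \bx) - n \ge m$. Hence there is a non-decreasing function $\omega$,
tending to infinity, such that
\begin{equation}\label{omega}
3 M(m) - 2m \ge 18 \eta M(m) + 3 c_0 + \omega(m).
\end{equation}
We reach a contradiction in seven steps. Step 1 provides a frame and Step 2 fixes a normalization.
Steps 3 to 6 construct a new frame from a given one, and Step 7 iterates this construction.

\medskip

\noindent \emph{Step 1. There are frames with arbitrarily large $s$.}
For a large integer $m$, put $\ell = M(m+1)$ and let $j(m) \le m$ be the least start of a repetition of
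length $\ell$. By \eqref{omega} we have $j(m) \le 3 \ell / 2$, and then \eqref{hyp} and \eqref{omega} give
$$
j(m) + \ell - m \ge \frac{j(m) + \omega(m)}{2}.
$$
Let $J$ be a large value of the function $j$, and put $n = \lfloor (J + \omega(J))/2 \rfloor$. For $m \ge J$ we
have $j(m) \ge J$, so the block $x_{m+1} \ldots x_{m+n}$ has an earlier occurrence. Thus
$p(n, \bx) \le J \le 2n + 2 - \omega(J)$. It follows that $p(n+1, \bx) = p(n, \bx) + 1$ for infinitely many $n$,
and Lemma \ref{exist} applies.

\medskip

\noindent \emph{Step 2. Normalization and three rules.}
Fix a frame with $\omega(s) > 0$. Put
$$
m_0 = \begin{cases} t + f + k v + u, & \hbox{if $\by$ begins with $V^{k+1} U$, $k \ge 1$}, \\
t + v + k u, & \hbox{if $\by$ begins with $V U^k V$, $k \ge 1$}. \end{cases}
$$
Note that $m_0 \ge s$. The marks $z_1$ and $z_2$ give an aligned repetition of size $m_0 - t$. Its start is
$t + v$ in the first case and $t + f + u$ in the second, hence at most $m_0$. By (F2), no non-aligned maximal
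repetition is longer. By the list above, with separator $V$, no aligned repetition starting before $m_0$ is
longer either. Thus $M_0 := M(m_0) \le m_0 - t - \delta$. Set
$$
\rho = 6 \eta M_0 + c_0, \qquad \Delta = t + \delta + \rho, \qquad d = \frac{\delta + \rho + \omega(s)}{\Delta} > 0.
$$
From \eqref{omega} we get $m_0 \le 3 M_0 / 2$ and $\Delta \le M_0 / 2$. We also note that
\begin{equation}\label{d}
d \le 1 \ \hbox{ implies } \ \omega(s) \le t, \qquad d < \tfrac13 \ \hbox{ implies } \ t > 2 \delta.
\end{equation}

From now on, we replace every position $j$ by $(j + \delta + \rho)/\Delta$, and we divide all sizes, weights
and gaps by $\Delta$. Only $s$, $t$ and $\delta$ keep their original meaning. The position $t$ becomes $1$,
the formulas \eqref{X} are unchanged, and the end of a repetition now means its start plus its size.
The following rules hold.

\smallskip
\begin{itemize}
\item[(R1)] If a repetition starts no later than $3 m_0$, then its size is at most its start.

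\item[(R2)] For every $m \ge m_0$, some maximal repetition starting before $m$ has a size $L$ with
$L \ge 2 (m - L) + d$.

\item[(R3)] Let $Y, Y'$ be letters. Consider an occurrence of $Y W Y'$ in $\by$ in which $Y$ ends at a mark
$z > m_0 + f$. If it is the first occurrence, then $z < 3 (u + v + |W|)$. If the only earlier occurrence is a
prefix of $\by$, then $z - f < 3 (f + u + v + |W|)$.
\end{itemize}
\smallskip

We check them in the original units. The start in (R1) satisfies $j \le 3 m_0 + 2 \Delta \le 6 M_0$, so
\eqref{hyp} gives $\ell \le j + \rho$, which is (R1). For $m \ge m_0$, \eqref{omega} gives
$3 M(m) - 2m \ge 3 \rho + \omega(s)$, which is (R2). For $m > m_0$, there is an aligned repetition with
start $j < m$ and length $M = M(m)$. Since $j \ge M - \eta m - c_0$, we deduce from \eqref{omega} that
$$
3 (j + \delta + \rho) + 3 (M + \delta) - 4 (m + \delta + \rho) \ge 6M - 4m - 3 \eta m - 3 c_0 - \rho > 0.
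$$
In the new units, this aligned repetition starts before $m$ and ends after $4m/3$. Take $m = z$ in the first
case of (R3) and $m = z - f$ in the second. If the asserted inequality failed, the core would cover the given
occurrence of $Y W Y'$. This would produce an earlier occurrence, which in the second case is not a prefix
of $\by$. Hence (R3) holds.

Rule (R3) has the following consequence.

\smallskip
\begin{itemize}
\item[(R3$'$)] Assume that $P_k > m_0 + f$, that $G_k$ differs from all the earlier gaps, and that the largest
of these, $G$, contains $h \ge 1$ fillers. Then $P_k < 3G$.
\end{itemize}
\smallskip

Indeed, if $G_k < G$, apply (R3) to the fillers of $G_k$ together with the two adjacent separators.
If $G_k > G$, apply it to the first $h+1$ fillers of $G_k$.

We say that $L$ is \emph{short for $m$} if $L \le 2 (m - L)$. By (R2), the sizes of the repetitions starting
before $m$ cannot all be short for $m$. In particular,
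\begin{equation}\label{m0}
m_0 - 1 > 2.
\end{equation}

In Steps 3 to 6 we construct a frame with $s' > s$, called the \emph{successor}, such that

\smallskip
\begin{itemize}
\item[(S1)] $y'_1 = U$ or $t' \le 2 \delta'$;
\item[(S2)] $t' = t$, unless $y_1 = V$ and $t > 2 \delta$;
\item[(S3)] $d \le 1$, unless $y_1 = V$ and $y'_1 = U$.
\end{itemize}

\medskip

\noindent \emph{Step 3. The first gaps when $\by$ begins with $VV$ or $VUU$.}
In Steps 3 to 5 the separator is $V$, so that $w = u$. We number the marks so that $G_1$ is the first gap
containing a filler, and we write $A, B, C, D, E, F$ for $G_0, \ldots, G_5$.

\emph{Case I: $\by$ begins with $V^{k+1} U$, $k \ge 1$.} By \eqref{m0} and (R1), we have
$2 < f + u + kv \le 1 + v$. Hence $v > 1$, $k = 1$ and $f + u \le 1$. Here $P_0 = 1 + f$, $G_{-1} = f$ and $A = v$.
Each $X(0, i)$ starts at $P_i - f$, and its size is $f + u + v$ if $G_i \ne v$.

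\emph{Case II: $\by$ begins with $VUU$.} Here $P_1 = 1 + f$, $A = f$ and $B \ge v + 2u$. By \eqref{m0} and (R1),
we have $2 < B \le 1 + f + u$. Hence $f + u > 1$ and $g + u \le 1$.

Put $T = P_1 - A$, $\alpha = A + u$ and $\varphi = T + \alpha - 1$. Thus $(T, \varphi)$ equals
$(1 + f, f + u + v)$ in Case I and $(1, f + u)$ in Case II. In both cases,
$$
u \le 1, \qquad T \le 2, \qquad 1 < \varphi \le 1 + A, \qquad f \le A \le v.
$$
Rule (R1) for the run of $B$ and for $X(1,2)$ gives
\begin{equation}\label{basic}
B \le T + \alpha = 1 + \varphi \le 2 + A, \qquad \alpha + \min \{B, C\} \le T + B.
\end{equation}
In particular, $B$ is short for every $m \ge 1 + A + B$. Also $B \le P_1 + u \le m_0$. In Steps 3 to 5 we only
use (R1) for starts at most $P_1 + u + 2B$, so this is legitimate. We have $C \ne B$, since otherwise $X(1,2)$
would have size at least $\alpha + B + v > T + B$.

We claim that \emph{if $\alpha > T$, then $C = v$}. Assume that $\alpha > T$ and $C \ne v$. Then
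$\alpha \le v + u \le C \le B - u$, by \eqref{basic}. Rule (R2) with $m = P_2$ gives
\begin{equation}\label{desc}
3 (\alpha + C) > 2 P_2, \qquad B < \alpha + C.
\end{equation}
We rule out every value of $D$.

If $D = C$, then $X(2,3)$ has start $P_2$ and size at least $2C + \alpha \ge \frac32 (\alpha + C)$.
By \eqref{desc}, this contradicts (R1).

If $D = B$, then $X(1,3)$ has start $T + B + C$ and size at least $\alpha + B + \min \{C, E\}$. By (R1), we get
$E \le C - u$ and $\alpha + E \le T + C$. Take $m = 1 + A + 2B + C$, which is $P_4 - f$ in Case I and $P_4$ in
Case II. The size $L = \alpha + B + E$ of $X(1,3)$ is short for $m$, since $L \le 2 + 2B$ and $m - L \ge 1 + B$.
All the other sizes to be considered are at most $B + C$, which is short too.

If $D = v$ in Case I, take $m = P_3 - f$. All the sizes are at most $\alpha + C$. This is short, since
$m - \alpha - C = 1 + B - u \ge C$.

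In the remaining cases, $X(1,3)$ and $X(2,3)$ have sizes $\alpha + \min \{B, D\}$ and $u + C + \min \{C, D\}$.
If $D < B$, take $m = P_3$ and $L = B + C - u$. If $D > B$, take $m = P_3 + u$ and $L = B + C$. All the sizes are
at most $L$, which is short since $m - L = T + \alpha \ge B$. The claim is proved.

\medskip

\noindent \emph{Step 4. The case $C \ne v$.}
By Step 3 we have $\alpha \le T$, so we are in Case I and $u + v \le 1 + f$. Put $\beta = B - v$,
$\lambda = \min \{B, C\}$ and $\nu = \max \{B, C\}$.

Take $m = T + B$ in (R2). Neither $X(0,2)$ nor $X(1,2)$ starts before $m$, and $B \le 2T$ is short.
Hence $3 \varphi \ge 2 (T + B) + d$, which gives
$$
2 \beta + d \le f + 3u + v - 2 \le 2 (f + u) - 1 \le 1.
$$
Next take $m = P_2$ if $C < B$, and $m = P_2 + u$ if $C > B$. The largest size is $\alpha + \lambda \le m - T$. Hence
\begin{equation}\label{aB}
\alpha + B \ge 2T + d.
\end{equation}
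As $T \ge \alpha$, we get $u + d \le \beta < \frac12$. Therefore $d < \frac13$, and \eqref{d} gives
\begin{equation}\label{t2d}
t > 2 \delta.
\end{equation}

If $C > B$, the run of $C$ gives $C \le T + \alpha + B \le 2 (T + v)$. So $C$ is short for
$m = P_3 - B = T + v + C$, and no $X(i,3)$ starts before $m$. By (R2) we get $3 (\alpha + B) > 2m$, whence
$2 (C - B) < u + \beta$. If $C < B$, then $B - C < \beta$. In both cases,
$$
\nu - \lambda < \tfrac12 \quad \hbox{and} \quad P_3 - 3 \nu = T + v + B + C - 3 \nu > v - 2 \beta > 0.
$$

Assume that some gap $G_k$ with $k \ge 3$ is neither $B$ nor $C$, and take $k$ minimal. By (R3$'$) we have
$G_k = v$. If $k = 3$, take $m = P_3 - f = 1 + v + \lambda + \nu$. All the sizes are at most $v + \nu$, which is
short. If $k \ge 4$, then \eqref{aB} gives
$$
P_k - f \ge 1 + v + B + 2 \alpha > 3 + 2f + u + 2v \ge 3 (f + u + v),
$$
because $f + 2u + v \le 3$. This contradicts (R3) for the word $VV$.

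Thus $G_k \in \{B, C\}$ for all $k \ge 1$. Write $\lambda = v + n u$ and recode by $W = U^n V U^n$. The return words
have weights $B$ and $C$, and $y'_1 = U$ since $B \ne C$. We have
$\delta' = \delta + (\nu - \lambda - u) \Delta \ge 0$. The cores which are lost are powers of $U$, the letter $y_0$,
and $y_1 U^n$. Their sizes are at most $\nu$, $\varphi$ and $\alpha + \lambda$, respectively. The old non-aligned
repetitions have size at most $\varphi$. All these numbers are at most $u + 2 \lambda = u + v + |W|$, so (F2) holds.
By \eqref{t2d}, this frame is a successor.

\medskip

\noindent \emph{Step 5. The case $C = v$.}
Take $m = 1 + A + B$, which is $P_2 - f$ in Case I and $P_2$ in Case II. Rule (R2) gives
\begin{equation}\label{Cv}
3 (\alpha + v) \ge 2 (1 + A + B) + d, \qquad B < \alpha + v \le u + 2v.
\end{equation}
In Case II, it follows from \eqref{Cv} and $B \ge v + 2u$ that $f + v > 2$. Using also \eqref{basic}, we get
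\begin{equation}\label{II}
1 < v \le 2 \quad \hbox{and} \quad d \le g + u \le 1 \qquad \hbox{in Case II}.
\end{equation}
So $u \le 1 < v$ in both cases.

If $k \ge 3$ and $G_{k-1} = v$, let $Y_k$ denote $X(0, k-1)$ in Case I and $X(1,k)$ in Case II. Its start is
$1 + P_k - P_1$. Its size is $\varphi + \min \{B, G_k\}$ if $G_k \ne B$, and at least $\varphi + B + v$ otherwise.
Since $Y_3$ starts at $1 + B + v$ and $\varphi > 1$, we have $D \ne B$.

\smallskip

(a) \emph{Assume that $D = v$.} Then $B$ is followed by exactly $h \ge 2$ gaps equal to $v$, and then by a gap
$G > v$. The size $L = u + (h+1) v$ of $X(2,3)$ is at most its start $P_2$, and at most $2 h v$. So it is short for
$P_{h+2} = P_2 + h v$. Among the repetitions allowed by (L) with $k = h+2$, only $Y_{h+2}$ can have a larger size.

Assume that $G \ne B$. If $G < B$, take $m = P_{h+2}$ and $L' = \varphi + B - u$. If $G > B$, take
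$m = P_{h+2} + u$ and $L' = \varphi + B$. The size of $Y_{h+2}$ is at most $L'$, which is short since
$L' \le 3 + 2v$ and $m - L' = 1 + h v$. This contradicts (R2), so $G = B$. Now
$P_{h+3} \ge 1 + \varphi - u + 2B + 2v \ge 3B$, and (R3$'$) shows that every gap equals $v$ or $B$.

Recode by $W = V$. The return words have weights $v$ and $B$. In both cases we get $t' = t$, $y'_1 = U$ and
$\delta' = \delta + (B - u - v) \Delta \ge 0$. The cores which are lost are powers of $U$ and the letter $y_0$.
So all the non-aligned sizes are at most $\max \{B, f + u + v\} \le u + 2v$, and (F2) holds. By \eqref{II},
this frame is a successor.

\smallskip

(b) \emph{Assume that $D \ne v$.} Put $\lambda = \min \{B, D\}$ and $\nu = \max \{B, D\}$. Take $m = P_3$ if $D < B$,
and $m = P_3 + u$ if $D > B$. Then $m \ge 1 + \varphi + \lambda + v$. Apart from the size $\varphi + \lambda$ of $Y_3$,
all the sizes are at most $u + 2v$. This is short, since $m - u - 2v \ge 1 + \varphi \ge B$. Hence (R2) gives
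\begin{equation}\label{ruler}
\varphi + \lambda \ge 2 + 2v + d.
\end{equation}
As $\varphi \le 1 + v$ and $\lambda \le B \le 2 + v$, we deduce that
\begin{equation}\label{ruler2}
d \le 1, \qquad \lambda > 1 + v \ge \varphi, \qquad B - \lambda < 1.
\end{equation}
In Case II we have $D > B$, for otherwise $\varphi + \lambda \le \varphi + B - u \le 1 + 2f + u \le 2 + 2v$. We claim that
\begin{equation}\label{four}
1 + \varphi + B + D \ge 4 (u + v).
\end{equation}
In Case I, \eqref{basic} gives $1 + \varphi + B \ge 2u + 3v$, while $D > 1 + v$ forces $D \ge v + 2u$.
In Case II, \eqref{ruler} gives $1 + \varphi + B > 3 + 2v$, while $D \ge v + 3u$ and $u + v \le 3$. This proves \eqref{four}.

Assume that $E \ne v$, and take $m = P_4 - v \ge 1 + \varphi + 2 \lambda$. The only $X(i,4)$ starting before $m$ is
$X(2,4)$, of size $u + v + \lambda$. So all the sizes are at most $\max \{2 \lambda, D\}$. Now $2 \lambda$ is short,
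since $\lambda \le 1 + \varphi$. Also $D$ is short, since its run gives $D \le P_3 + u \le 2 (P_3 - v) = 2 (m - D)$.
Hence $E = v$.

Assume that $F = v$, and take $m = P_4$. Again $D$ is short. All the other sizes are at most the size
$L = u + 2v + \lambda$ of $X(2,4)$. This is short too, since $\lambda \le 1 + \varphi$, $2 \nu \ge B + D + u$ and
\eqref{four} give
$$
2m - 3L = 2 + 2 \varphi + 2 \nu - \lambda - 5u - 4v \ge 1 + \varphi + B + D - 4 (u + v) \ge 0.
$$
Hence $F \ne v$. By \eqref{four}, $P_5 + u = 1 + \varphi + B + D + 2v \ge 3 (u + 2v)$. So (R3) shows that $UVU$ and
$VVV$ never occur in $\by$. In other words, after the first $U$, the letters $V$ come in pairs.

Suppose first that $D < B$, so that we are in Case I. By \eqref{basic} and \eqref{ruler2}, we have $P_5 \ge 3B$.
So (R3$'$) shows that every gap equals $v$, $B$ or $D$. Write $D = v + n u$ and recode by $W = U^n V V U^n$.
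The return words have weights $B + v$ and $D + v$. We get $t' = t$, $y'_1 = U$ and
$\delta' = \delta + (B + v - u) \Delta \ge 0$. The cores which are lost are powers of $U$, single letters $V$, and
$y_0 y_1 U^n$. So all the non-aligned sizes are at most $\max \{u + 2v, \varphi + D\} \le u + v + 2D$, and (F2) holds.
This frame is a successor.

Suppose now that $D > B$, and write $B = v + n u$. We have $P_5 \ge 1 + \varphi + 2B \ge 3B$. So (R3) shows that no
word $V U^i V$ with $0 < i < n$ occurs in $\by$. Recode by $W = U^n$, whose return words are $U' = U$ and
$V' = U^n V V$. We get $t' = t$, $y'_1 = V$, $f' = \varphi - u$ and $\delta' = \delta + v \Delta \ge t$. The cores which
are lost are the $U^i$ with $i < n$ and single letters $V$. So all the non-aligned sizes are at most $u + 2v$.
By \eqref{ruler}, this is less than $\varphi + B = u + v + |W| + f'$, and (F2) holds. By \eqref{ruler2}, this frame
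is a successor.

\medskip

\noindent \emph{Step 6. The case where $\by$ begins with $VUV$.}
Here $m_0 = 1 + u + v$. The marks $z_1, z_2$ give a repetition with start $1 + f + u$ and size $u + v$. The marks
$z_1, z_3$ give one with start $1 + u + v$ and size at least $f + u + v$.

There is a third useful repetition, which we describe in the original units. By (F1) for $z_2, z_3$, the factor
of $\bx$ between the positions $z_2$ and $z_3 + s$ has period $v$. By (F1) for $z_1, z_3$, its suffix of length
$f + s$ also occurs at position $t$. So either $f + s \le v$, that is, $f + u \le \delta$, or $(t, t + v, f + s - v)$ is
a repetition. In the new units, both alternatives give $f + u \le 1 + v$.

Altogether, (R1) and \eqref{m0} yield
\begin{equation}\label{III}
g \le 1, \qquad f \le 1, \qquad u \le 1 + g, \qquad u + v > 2.
\end{equation}
In particular, $\frac12 < v \le 1 + f$ and $f + u > 1$. Below, we only use (R1) for starts at most
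$1 + f + 3u + 3v \le 3 m_0$.

We now take $U$ as the separator. Thus $w = v$, $P_1 = 1 + f + u$, $G_0 = f + u$ and $G_1 = u + n v$ with $n \ge 1$.
The run of $G_1$ and $X(1,2)$ give
$$
G_1 \le 1 + f + u + v, \qquad f + u + v + \min \{G_1, G_2\} \le 1 + G_1.
$$
Hence $G_2 < G_1$ and $G_2 \le 2 < u + v$, so $G_2 = u$. Since $f + u > 1$, we also get $n \ge 2$.
As $G_1 \le 2 P_1$ is short for $P_2$, rule (R2) gives
$$
f + 2u + v \ge 2 + 2 (n-1) v + d.
$$
With $u \le 1 + g$, this implies $g \ge (2n - 4) v + d$. Therefore
\begin{equation}\label{III2}
n = 2, \qquad d \le g \le 1, \qquad u > 1 + g/2.
\end{equation}

The gap $G_1 = u + 2v$ is followed by exactly $h \ge 1$ gaps equal to $u$, and then by a gap $G = u + k v$ with
$k \ge 1$. The size $L = v + (h+1) u$ of $X(2,3)$ is at most its start $P_2 = 1 + f + 2u + 2v$. Since
$P_{h+2} - L = 1 + f + u + v$, it is short for $P_{h+2}$. If $k \ne 2$, the other sizes allowed by (L) at $P_{h+2}$
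are at most $L$ or at most the size $u + v + \min \{G_1, G\}$ of $X(1, h+2)$. For $k = 1$ the latter is $2u + 2v$,
which is short since $P_{h+2} - 2u - 2v = 1 + f + h u \ge u + v$. Hence $k \ge 2$.

\smallskip

(a) \emph{Assume that $k = 2$.} If $h = 1$, then $X(1,3)$ has start $P_2$ and size at least $3u + 3v$. This gives
$u + g \le 1$, against \eqref{III2}. So $h \ge 2$ and $P_{h+3} \ge 1 + f + 5u + 4v \ge 3 G_1$. By (R3$'$), every gap
equals $u$ or $u + 2v$.

Recode by $W = U$, whose return words are $U' = U$ and $V' = UVV$. We get $t' = t$, $y'_1 = V$, $f' = f$ and
$\delta' = \delta + v \Delta \ge t/2$. The cores which are lost are empty or a single letter $V$. So all the
non-aligned sizes are at most $u + 2v \le f + 2u + v$, and (F2) holds. By \eqref{III2}, this frame is a successor.

\smallskip

(b) \emph{Assume that $k \ge 3$.} We show that this is impossible. Rule (R2) with $m = P_{h+2} + v$ gives
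$2u + 3v > 2 (1 + f + h u)$. Since $u > 1$ and $3v \le 4 + 2f$, we get
\begin{equation}\label{h1}
h = 1, \qquad 3v > 2 + 2f.
\end{equation}
Thus $G_3 = G$ and $P_3 = 1 + f + 3u + 2v$. The run of $G$ gives $G \le P_3 + v$. So $G$ is short for every
$m \ge P_4 - u - f = 1 + 2u + 2v + G$.

If $G_4 \ne u$, take $m = P_4 - u - f$. The only $X(i,4)$ starting before $m$ is $X(2,4)$, and all the sizes are at
most $\max \{2u + 3v, G\}$. This is short, since $m - 2u - 3v \ge u + 2v$. Hence $G_4 = u$.
If $G_5 = u$, take $m = P_4$. All the sizes are at most $\max \{3u + 3v, G\}$. This is short, since
$m - 3u - 3v \ge 1 + u + 2v$ and $u \le 2$. Hence $G_5 = u + k' v$ with $k' \ge 1$, and
$$
\by = V \, U \, V V \, U U \, V^k \, U U \, V^{k'} \, U \ldots
$$

We have $P_5 \ge 1 + f + 5u + 5v \ge 3 (u + 2v)$. By (R3), the word $UVU$ never occurs, and in particular $k' \ge 2$.
So $X(2,4)$ has start $1 + f + 3u + k v$ and size at least $3u + 5v$. For $k = 3$, rule (R1) would give
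$2v \le 1 + f$, against \eqref{h1}. Hence $k \ge 4$. Take for $m$ the start of $X(2,4)$. No $X(i,4)$ starts before $m$,
and $2u + 3v$ is short for $m$. So $G$ is not short, that is,
\begin{equation}\label{kv}
k v > 2 + 2f + 3u \ge 2v + 3u.
\end{equation}
For $k = 4$, this and \eqref{III2} would give $2 + 2g \ge 2v > 3 + 3g/2$, which is false. Hence $k \ge 5$.

Next, $P_6 \ge 1 + f + 6u + 8v$. Thus $P_6 \ge 3 (2u + v)$ and $P_6 - u - f \ge 3 (f + 2u + v)$. By (R3), the word
$UUU$ never occurs, and $VUV$ occurs only as a prefix of $\by$. Recode by $W = VV$, whose return words are
$U' = V$ and $V' = VVUU$. We get $f' = u$, $t' = t + f \Delta$, $\delta' = \delta + u \Delta$ and
$$
\by' = V' \, V' \, (U')^{k-2} \, V' \, (U')^{k'-2} \, V' \ldots
$$
The cores which are lost are empty, single letters, or $y_0 y_1$. So all the non-aligned sizes are at most
$2u + 3v = u + v + |W| + f'$, and we have a frame. It falls under Case I of Step 3, and $t' \le 2 \Delta \le 2 \delta'$.
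By \eqref{t2d}, the case of Step 4 cannot occur for this frame. This means that $k' = 2$.

Return to the original frame and take $m = P_4$. The size of $X(2,4)$ is now exactly $3u + 5v$. The other sizes
are smaller or at most $G$, which is short. So (R2) gives
$$
u + (11 - 2k) v > 2 + 2f \ge 2v.
$$
Since $k \ge 5$, this implies $u > v$. But, combined with \eqref{kv}, it also implies $u + 11 v > 6v + 6u$, that is,
$v > u$. This is the desired contradiction.

\medskip

\noindent \emph{Step 7. Conclusion.}
By Step 1, there is a frame with $\omega(s) > 0$. Taking successors, we obtain an infinite sequence of frames
along which $s$ tends to infinity. By (S1) and (S2), all these frames, except perhaps the first one, have the
same $t$. By (S3), at least one of any two consecutive frames satisfies $d \le 1$. By \eqref{d}, we thus have
$\omega(s) \le t$ for a fixed $t$ and arbitrarily large $s$. This is absurd, and the theorem is proved.
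\end{proof}

It remains to relate repetitions to rational approximation. The argument is standard; compare
\cite{Ad10,BK17}.

\begin{lemma}\label{dioph}
Let $\eta \ge 0$ and $0 < \gamma < 1$. Assume that $\| q \xi \| \ge \gamma q^{-1 - \eta}$ for every positive
integer $q$. Then the $b$-ary expansion of $\xi$ satisfies \eqref{hyp} with $c_0 = - \log_b \gamma$.
\end{lemma}

\begin{proof}
If $(i, j, \ell)$ is a repetition, then the fractional parts of $b^i \xi$ and $b^j \xi$ have the same first $\ell$
digits. Hence
\begin{equation*}
b^{- \ell} \ge \| (b^j - b^i) \xi \| \ge \gamma \, b^{- (1 + \eta) j}. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bad}]
If $\xi$ has irrationality exponent $\mu$, then Lemma \ref{dioph} applies with every $\eta > \mu - 2$.
Theorem \ref{comb} and \eqref{pr} then give \eqref{mainineq}, on letting $\eta$ tend to $\mu - 2$. The last
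assertion of Theorem \ref{main} follows from \eqref{KS}. If $\xi$ is badly approximable, we may take
$\eta = 0$, and we obtain Theorem \ref{bad}.
\end{proof}

\medskip

\noindent {\it Additional comments.}

For $\mu > 2$ we have not determined the optimal bound in Theorem \ref{BKthm}. The coefficient $9$ in
\eqref{mainineq} comes from Step 2, where a single quantity $\rho$ absorbs all the errors caused by $\eta$.
By \eqref{ximu}, it cannot be replaced by a number smaller than $\frac34$. It would be interesting to know
whether $1 + \frac{1}{\mu (\mu - 1)}$ is the optimal bound for all $\mu$ sufficiently close to $2$.
It is not optimal for every $\mu$, since there are numbers of finite irrationality exponent with
$p(n, \xi, b) = n+1$ for all $n$; see \cite{BK19}.

\begin{thebibliography}{99}

\bibitem{Abe03} A. Aberkane, \emph{Words whose complexity satisfies $\lim p(n)/n = 1$},
Theoret. Comput. Sci. 307 (2003), 31--46.

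\bibitem{Ad10} B. Adamczewski, \emph{On the expansion of some exponential periods in an integer base},
Math. Ann. 346 (2010), 107--116.

\bibitem{AdBu07} B. Adamczewski and Y. Bugeaud, \emph{On the complexity of algebraic numbers I.
Expansions in integer bases}, Ann. of Math. 165 (2007), 547--565.

\bibitem{AlRo80} K. Alladi and M. L. Robinson, \emph{Legendre polynomials and irrationality},
J. Reine Angew. Math. 318 (1980), 137--155.

\bibitem{ArRa91} P. Arnoux and G. Rauzy, \emph{Repr\'esentation g\'eom\'etrique de suites de
complexit\'e $2n+1$}, Bull. Soc. Math. France 119 (1991), 199--215.

\bibitem{Bu08} Y. Bugeaud, \emph{Diophantine approximation and Cantor sets},
Math. Ann. 341 (2008), 677--684.

\bibitem{BuLiv} Y. Bugeaud, \emph{Distribution modulo one and Diophantine approximation},
Cambridge Tracts in Mathematics 193, Cambridge University Press, 2012.

\bibitem{BKK} Y. Bugeaud, H. Kaneko and D. H. Kim, \emph{On the irrationality exponent of real numbers
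with low complexity expansion}, preprint, arXiv:2510.17177.

\bibitem{BK17} Y. Bugeaud and D. H. Kim, \emph{On the $b$-ary expansions of $\log (1 + \frac1a)$ and $\rme$},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17 (2017), 931--947.

\bibitem{BK19} Y. Bugeaud and D. H. Kim, \emph{A new complexity function, repetitions in Sturmian words,
and irrationality exponents of Sturmian numbers}, Trans. Amer. Math. Soc. 371 (2019), 3281--3308.

\bibitem{BK25} Y. Bugeaud and D. H. Kim, \emph{On the $b$-ary expansion of a real number whose
irrationality exponent is close to $2$}, preprint, arXiv:2510.02059.

\bibitem{CrPa} D. Creutz and R. Pavlov, \emph{On minimal subshifts of linear word complexity with slope
less than $3/2$}, arXiv:2308.14901.

\bibitem{Du98} F. Durand, \emph{A characterization of substitutive sequences using return words},
Discrete Math. 179 (1998), 89--101.

\bibitem{Km79} M. Kmo\v{s}ek, \emph{Continued fraction expansion of some irrational numbers} (in Polish),
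Master's thesis, Uniwersytet Warszawski, 1979.

\bibitem{Sh79} J. Shallit, \emph{Simple continued fractions for some irrational numbers},
J. Number Theory 11 (1979), 209--217.

\end{thebibliography}

\end{document}
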